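\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\En}{\mathbb E_n}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{On the genealogy of branching processes in a\\ varying environment without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the survival probabilities $p_n$ of a branching process in a varying environment satisfy $p_n\to0$ and $p_{n+1}\sim p_n$. We show, without any moment assumption, that Yaglom's exponential law, Zubkov's uniform law for the most recent common ancestor and the Yule limit of the reduced process are equivalent. The equivalence extends to all other limit laws of the rescaled population size, and these laws are exactly the quasi-stationary distributions of continuous-state branching processes. For triangular arrays, the exponential law and the Yule limit together are equivalent to Kolmogorov's asymptotics after truncation. Lindeberg's condition is necessary for this but not sufficient. It becomes sufficient if its threshold is lowered by a logarithmic factor, and this factor is best possible.
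\medskip

\noindent
\textit{Keywords and phrases.} branching process, varying environment, reduced process, most recent common ancestor, Yule process, Lindeberg condition, quasi-stationary distribution

\smallskip
\noindent
\textit{MSC 2020 subject classification.} Primary 60J80.
\end{abstract}

\section{Introduction}

Four limit theorems describe the long survival of a critical Galton-Watson process (GW process) with finite variance: Kolmogorov's asymptotics of the survival probability, Yaglom's exponential law, Zubkov's uniform law for the most recent common ancestor \cite{Zu}, and the Yule limit of Fleischmann and Siegmund-Schultze for the reduced process \cite{FlSi}. Kersting \cite{Ke1,Ke2} carried all four over to varying environments under a uniform integrability condition on second moments. In this note we drop all moment assumptions and replace sufficient conditions by necessary and sufficient ones.

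Let $f_1,f_2,\ldots$ be distributions on $\mathbb N_0$. We write $f_k[j]$ for their weights, $f_k(s)$ for their generating functions, and $Y_k$ for a random variable with distribution $f_k$. A {\em branching process in a varying environment} (BPVE) starts with one individual in generation $0$, and the individuals of generation $k-1$ have independent offspring numbers with distribution $f_k$. Our only standing assumption is $f_k[0]<1$ for all $k$. Let $Z_n$ be the size of generation $n$, and put
\[ p_n:=\Pb(Z_n>0)\ ,\qquad \Pn(\cdot):=\Pb(\,\cdot\mid Z_n>0)\ . \]
The {\em reduced process} $Z_{k,n}$, $0\le k\le n$, counts the individuals of generation $k$ with descendants in generation $n$. The most recent common ancestor lives in generation $G_n:=\max\{k\le n: Z_{k,n}=1\}$.

A {\em time change} is a deterministic, non-decreasing, right-continuous map $k_n:[0,1)\to\{0,\ldots,n\}$. Given time changes, we set $X_n(t):=Z_{k_n(t),n}$. Let $X^*(t)$ be the value of a standard Yule process at time $\log\frac1{1-t}$. We are interested in the following two properties.
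\begin{enumerate}
\item[(Y)] There are $b_n>0$ such that $Z_n/b_n$ converges under $\Pn$ in distribution to the standard exponential law.
\item[(R)] Under $\Pn$, $X_n$ converges in distribution to $X^*$, in the Skorohod sense on $[0,\eta]$ for every $\eta<1$.
\end{enumerate}
If second moments are finite, put $\mu_0=1$, $\rho_0=0$ and
\begin{equation}\label{murho}
m_k:=\Eb[Y_k]\ ,\qquad \mu_k:=m_1\cdots m_k\ ,\qquad \rho_k:=\sum_{j=1}^k\frac{\Eb[Y_j(Y_j-1)]}{m_j^2\,\mu_{j-1}}\ .
\end{equation}
Then $\Eb[Z_n]=\mu_n$ and $\Eb[Z_n(Z_n-1)]=\mu_n^2\rho_n$, see \cite[Lemma 4]{Ke1}. Our starting point is the following result, from \cite[Theorem 4]{Ke1} and \cite[Theorems 2 and 3]{Ke2}.

\paragraph{Theorem A.} {\em Suppose that for each $\eps>0$ there is $C_\eps<\infty$ with
\begin{equation}
\Eb[Y_k^2;Y_k>C_\eps(1+m_k)]\le\eps\,\Eb[Y_k^2;Y_k\ge2]<\infty\quad\text{for all }k\ ,\tag{$\ast$}
\end{equation}
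and that $\rho_n\to\infty$ and $\mu_n\rho_n\to\infty$. Then $p_n\sim2/\rho_n$. Moreover, {\em(Y)} and {\em(R)} hold with
\begin{equation}\label{norm}
b_n=\tfrac12\mu_n\rho_n\ ,\qquad k_n(t)=\max\{k\le n:\rho_k\le t\rho_n\}\ ,
\end{equation}
and}
\begin{equation}\label{zub}
\max_{0\le k\le n}\big|\Pn(G_n\le k)-\rho_k/\rho_n\big|\to0\ .
\end{equation}

Since then, Harris, Palau and Pardo \cite{HPP} have found the genealogy of finite samples under $(\ast)$, and Xia and Zhang \cite{XZ} have proved a local limit theorem under a uniform second-moment tail condition. Closest to the present note is the work of Boenkost, Foutel-Rodier and Schertzer \cite{BFS}. They treat triangular arrays with finite variances, whose means and cumulated variances converge after rescaling time. In particular, the $\mu_k$ stay bounded away from $0$ and $\infty$. They obtain Kolmogorov's asymptotics, (Y) and the limiting genealogy under a Lindeberg condition with threshold $\eps\sqrt{\rho_n}$. They point out that only Kolmogorov's asymptotics needs this threshold, whereas their other arguments work with the threshold $\eps\rho_n$, which they believe to be nearly optimal.

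Theorems 1 and 2 below concern a single environment. They show that the limit law of the population size and the limiting genealogy determine each other. Theorem 3 characterizes (Y) and (R) for arbitrary triangular arrays. Theorem 4 gives conditions in terms of the offspring distributions alone. In the setting of \cite{BFS} it shows that the threshold $\eps\rho_n/\log\rho_n$ suffices and that no threshold of larger order does.

\section{The genealogical structure of a general BPVE}

Without moments, $\rho_k$ is not available for measuring time. We use $1/p_k$ instead and define
\[ U_n:=\frac{p_n}{p_{G_n}}\ ,\qquad \kappa_n(t):=\max\{k\le n: p_n\le t\,p_k\}\quad(\max\emptyset:=0)\ . \]
The role of criticality is taken over by the condition
\begin{equation}
p_n\to0\quad\text{and}\quad p_{n+1}/p_n\to1\ .\tag{S}
\end{equation}

\paragraph{Theorem 1.} {\em For any BPVE the following statements are equivalent:
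\begin{enumerate}
\item[\em(i)] {\em(S)} and {\em(Y)} hold,
\item[\em(ii)] under $\Pn$, $U_n$ converges in distribution to the uniform law on $[0,1]$,
\item[\em(iii)] {\em(R)} holds with the time changes $\kappa_n$.
\end{enumerate}}

Since $\Pn(U_n<r)\le\Pn(G_n\le k)\le\Pn(U_n\le r)$ for $r=p_n/p_k$, statement (ii) implies \eqref{zub} with $p_n/p_k$ in place of $\rho_k/\rho_n$.

\paragraph{Examples.} 1. Let $(1-f_k(s))^{-1}=(1-s)^{-1}+\beta_k$ with $\beta_k\ge0$. Then $1/p_n=1+\beta_1+\cdots+\beta_n$, and under $\Pn$ the variable $Z_n$ is geometric with mean $1/p_n$. For $\beta_k=k$, statement (i) holds although $(\ast)$ fails. For $\beta_k=2^k$, (Y) holds but (S) fails. So (S) cannot be omitted from (i).

2. Let $\Pb(Y_1>x)\sim1/x$, and let $f_2=f_3=\cdots$ have mean $1$ and finite positive variance. Since $1-f_1(1-u)\sim u\log(1/u)$ as $u\to0$, statement (i) is inherited from the GW case. Here $\Eb[Z_n]=\infty$ for all $n\ge1$.

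\mbox{}\\
The exponential law is only one instance of a general correspondence. For a random variable $W$ with values in $(0,\infty)$ we write $H(\lambda):=1-\Eb[e^{-\lambda W}]$. This is an increasing bijection from $(0,\infty)$ to $(0,1)$.

Recall that a (conservative) {\em continuous-state branching process} is a Markov process $(\zeta_s)_{s\ge0}$ on $[0,\infty)$ with $\Eb_x[e^{-\lambda\zeta_s}]=e^{-xV_s(\lambda)}$ for certain functions $V_s$. The law of $W$ is {\em quasi-stationary} for it if, starting from this law, $\zeta_s$ is positive with probability $e^{-\gamma s}$ for some $\gamma>0$ and, given that, is again distributed as $W$. Equivalently,
\begin{equation}\label{qsd}
H(V_s(\lambda))=e^{-\gamma s}H(\lambda)\ ,\qquad s,\lambda>0\ .
\end{equation}
Lambert \cite{La} describes these laws in terms of the branching mechanism.

\paragraph{Theorem 2.} {\em Assume {\em(S)} and $\Pn(Z_n\le j)\to0$ for all $j$. Then the following statements on convergence in distribution under $\Pn$ are equivalent:
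\begin{enumerate}
\item[\em(i)] for suitable $b_n>0$, $Z_n/b_n$ converges to some $W$ with values in $(0,\infty)$,
\item[\em(ii)] $U_n$ converges to some $U$ with $\Pb(U>t)>0$ for all $t<1$,
\item[\em(iii)] with the time changes $\kappa_n$, $X_n$ converges to some $\mathbb N$-valued process $X$, in the Skorohod sense on every compact subinterval of $(0,1)$.
\end{enumerate}
In this case $X$ is the time-inhomogeneous Markov branching process determined by
\begin{equation}\label{Ft}
\Eb[s^{X(t)}]=1-\frac1t\,H\big((1-s)H^{-1}(t)\big)\ ,
\end{equation}
and the laws of $U$ and of $W$ (the latter up to scale) determine each other through
\begin{equation}\label{UW}
\Pb\big(U>H(\lambda)\big)=\frac{\lambda H'(\lambda)}{H(\lambda)}\ ,\qquad\lambda>0\ .
\end{equation}
A law on $(0,\infty)$ occurs as the limit in {\em(i)} for some such BPVE if and only if it is quasi-stationary for some continuous-state branching process.}

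\paragraph{Examples.} 1. Slack's law \cite{Sl} has $H(\lambda)=\lambda(1+\lambda^\alpha)^{-1/\alpha}$, $0<\alpha\le1$. It corresponds to $\Pb(U\le t)=t^\alpha$. For GW processes the associated genealogy is due to Zubkov \cite{Zu} and Yakymiv \cite{Ya}. By Theorem 2 it accompanies Slack's law in every environment satisfying (S).

2. In the second example after Theorem 1, take instead $f_1(s)=1-(1-s)^\gamma$ with $0<\gamma<1$. Then $H(\lambda)=(\lambda/(1+\lambda))^\gamma$ and $\Pb(U>t)=\gamma(1-t^{1/\gamma})$. The atom of $U$ at $0$ is the reason for excluding $t=0$ in (iii).

\mbox{}\\
We now turn to Kolmogorov's asymptotics, and at the same time to {\em triangular arrays}: the distributions $f_1,\ldots,f_n$ may depend on $n$, although our notation does not show this. That row $n$ has exactly $n$ generations is only a notational convenience.

As in the classical theory of sums of independent random variables, moments are replaced by truncated moments. A {\em truncation} is a choice of $c_1,\ldots,c_n\in\mathbb N\cup\{\infty\}$, depending on $n$, such that the variables $\bar Y_k:=\min(Y_k,c_k)$ are square integrable. {\em From now on $m_k,\mu_k,\rho_k$ are defined by \eqref{murho} with $\bar Y_k$ in place of $Y_k$.} The truncation is called {\em admissible} if
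\begin{equation}\label{adm}
\mu_n\rho_n\to\infty\ ,\qquad \max_{1\le k\le n}\frac{\rho_k-\rho_{k-1}}{\rho_n}\to0\ ,\qquad \rho_n\sum_{k=1}^n\mu_{k-1}\Pb(Y_k>c_k)\to0\ .
\end{equation}

\paragraph{Theorem 3.} {\em For any triangular array the following statements are equivalent:
\begin{enumerate}
\item[\em(i)] {\em(Y)} holds, and {\em(R)} holds for some time changes,
\item[\em(ii)] there is an admissible truncation with $p_n\sim2/\rho_n$.
\end{enumerate}
For any truncation as in {\em(ii)}, the choice \eqref{norm} works in {\em(i)}, and \eqref{zub} holds.}

\mbox{}\\
Thus, for a single environment satisfying (S), the four classical limit theorems are equivalent, with Kolmogorov's asymptotics understood as in (ii).

This criterion still involves $p_n$. To check it from the offspring distributions, define for $d=(d_1,\ldots,d_n)\in[0,\infty)^n$
\begin{align*}
L_n(d)&:=\frac1{\rho_n}\sum_{k=1}^n\frac{\Eb[\bar Y_k(\bar Y_k-1);\bar Y_k>2+d_k]}{m_k^2\,\mu_{k-1}}\ ,\\
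I_n(d)&:=\int_{1/(\mu_n\rho_n)}^1\ \max_{1\le k\le n}\frac{d_k}{1+m_k+y\mu_k\rho_n}\,dy\ .
\end{align*}
The first quantity is a Lindeberg fraction. The second is a discrete relative of the integral in Grey's extinction criterion \cite{Gr}.

\paragraph{Theorem 4.} {\em Consider a triangular array with an admissible truncation.
\begin{enumerate}
\item[\em(a)] If $p_n\sim2/\rho_n$, then $L_n(d)\to0$ for $d_k=\eps\mu_k\rho_n$ and every $\eps>0$.
\item[\em(b)] If $\inf_d\,(L_n(d)+I_n(d))\to0$, then $p_n\sim2/\rho_n$, so that all conclusions of Theorem 3 hold. In particular, it is sufficient that
\begin{equation}\label{loglind}
L_n(d)\to0\quad\text{for }\ d_k=\frac{\eps\,\mu_k\rho_n}{\log(\mu_n\rho_n)}\ \text{ and every }\eps>0\ .
\end{equation}
\item[\em(c)] There is an array, admissible with $c_k=\infty$, for which \eqref{loglind} holds with $\eps=3$, and yet $\rho_np_n\to\infty$ and $\Pn(Z_n=1)\to1$.
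\end{enumerate}}

So the explicit necessary condition and the explicit sufficient condition differ by a logarithm, and by (c) this logarithm cannot be replaced by a factor of smaller order. That convergence to a diffusion does not by itself control extinction is known for sequences of GW processes, see \cite[Section 2.3]{DL}.

\paragraph{Examples.} 1. Under the assumptions of Theorem A, the choice $c_k=\infty$ is admissible, the second condition in \eqref{adm} being \cite[Lemma 1]{Ke2}. For $d_k=C_\eps(1+m_k)$, condition $(\ast)$ gives $L_n(d)\le2\eps$. Since $\rho_n\uparrow\infty$ and $\mu_n\rho_n\to\infty$, we have
\[ \delta_n:=\max_{k\le n}\frac{1+m_k}{\mu_k\rho_n}=\max_{k\le n}\Big(\frac1{\mu_k\rho_n}+\frac1{\mu_{k-1}\rho_n}\Big)\to0\ . \]
Hence $I_n(d)\le C_\eps\delta_n\log(1+1/\delta_n)\to0$, and Theorems 3 and 4 contain Theorem A.

2. Let the variances be finite, let the $\mu_k$ be bounded away from $0$ and $\infty$, and let $\rho_n\to\infty$. Suppose that for every $\eps>0$
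\[ \sum_{k=1}^n\Eb[Y_k^2;Y_k>\eps\rho_n/\log\rho_n]=o(\rho_n)\ . \]
Then $\max_k f_k''(1)=o(\rho_n)$, so $c_k=\infty$ is admissible, and \eqref{loglind} holds. This extends \cite[Theorem 1]{BFS} from the threshold $\eps\sqrt{\rho_n}$ to $\eps\rho_n/\log\rho_n$, with no convergence required of means or variances. The array constructed for (c) has mean $1$ and the same offspring law in all generations of a row. It satisfies the hypotheses of \cite{BFS} with the threshold $\eps\rho_n$, so their theorem does not extend that far.

3. Let $Y$ have mean $1$ and $\Pb(Y>x)\sim x^{-2}$. Let $Y_k$ equal $Y$ with probability $\theta_k$ and $1$ otherwise, where $s_n:=\theta_1+\cdots+\theta_n\to\infty$. The variances are infinite whenever $\theta_k>0$. With $c_k=\lceil s_n\log s_n\rceil$ we get $\mu_k=1+o(1)$ and $\rho_k=(2+o(1))s_k\log s_n$, uniformly in $k\le n$, and the truncation is admissible. The fraction in \eqref{loglind} is $O(\log\log s_n/\log s_n)$. Hence $p_n\sim1/(s_n\log s_n)$, and (Y) and (R) hold.

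\section{Proofs}

We work with the concave increasing functions
\[ g_k(u):=1-f_k(1-u)\ ,\qquad g_{k,n}:=g_{k+1}\circ\cdots\circ g_n\ ,\qquad h_n:=g_{0,n}/p_n \]
on $[0,1]$, where $g_{n,n}$ is the identity. Then $q_{k,n}:=g_{k,n}(1)$ is the probability that an individual of generation $k$ has descendants in generation $n$. Also $h_n(u)=1-\En[(1-u)^{Z_n}]$ is a bijection of $[0,1]$. Given $Z_k$, the variable $Z_{k,n}$ is binomial with parameters $Z_k$ and $q_{k,n}$. As in \cite{Zu,Ke2}, this yields
\begin{equation}\label{basic}
1-\En[(1-z)^{Z_{k,n}}]=\frac{g_{0,k}(zq_{k,n})}{p_n}\ ,\qquad
\Pn(G_n\ge k)=\frac{q_{k,n}\,g_{0,k}'(q_{k,n})}{p_n}\ .
\end{equation}
For a single environment we also have $h_k(q_{k,n})=p_n/p_k$.

Under $\Pn$ the reduced process is itself a BPVE, cf.\ \cite{FlSi,Ke2}. Its $k$-th offspring distribution is the mixed binomial law with parameters $Y_k$ and $q_{k,n}$, conditioned to be positive.

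If $b_n\to\infty$ and $W$ takes values in $(0,\infty)$, then $Z_n/b_n$ converges under $\Pn$ to $W$ if and only if $h_n(\lambda/b_n)\to H(\lambda)$ for all $\lambda>0$. In this case, by monotonicity, we have for $w_n\in[0,1]$ and $\lambda>0$
\begin{equation}\label{inv}
b_nw_n\to\lambda\quad\Longleftrightarrow\quad h_n(w_n)\to H(\lambda)\ ,
\end{equation}
and likewise along any sequence of indices tending to infinity. Note that (Y) forces $b_n\to\infty$, because $Z_n\ge1$ under $\Pn$.

We need three lemmas. The first one says that for reduced processes one-dimensional distributions suffice.

\paragraph{Lemma 1.} {\em Consider a triangular array with arbitrary time changes. Suppose that for each $t\in(0,1)$, $X_n(t)$ converges under $\Pn$ to a law on $\mathbb N$ with generating function $F_t$, and that $a(t):=F_t'(0)$ is positive and continuous. Then $X_n$ converges in the Skorohod sense on each $[\delta,\eta]\subset(0,1)$ to the Markov branching process with marginals $F_t$. If
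\begin{equation}\label{geo}
1-F_t(1-z)=\frac z{1-t+tz}\ ,
\end{equation}
then {\em(R)} holds.}

\begin{proof}
Let $F_{n,t}$ be the generating function of $X_n(t)$. It is an increasing homeomorphism of $[0,1]$. By the branching property, the number of descendants at time $t'>t$ of one individual present at time $t$ has the generating function $F_{n,t}^{-1}\circ F_{n,t'}$. This converges to $F_t^{-1}\circ F_{t'}$, which is continuous at $1$. Hence the transition probabilities and the finite-dimensional distributions converge.

The monotone functions $a_n(t):=\Pn(X_n(t)=1)$ converge to $a$ locally uniformly. An individual present at time $t$ does not branch during $(t,t']$ with probability $a_n(t')/a_n(t)$. Therefore
\[ w(\eps):=\limsup_{n\to\infty}\sup_{\delta\le t\le\eta}\Big(1-\frac{a_n(t+\eps)}{a_n(t)}\Big)\to0\quad\text{as }\eps\to0\ . \]
On $\{X_n(\eta)\le M\}$ the path is bounded by $M$ and has fewer than $M$ jumps in $(\delta,\eta]$. By the Markov property, the probability that this event occurs and some jump lies within distance $\eps$ of $\delta$, of $\eta$ or of the preceding jump is asymptotically at most $M(M+1)w(\eps)$. Since $X_n(\eta)$ is tight, the sequence $(X_n)$ is tight by \cite[Theorem 13.2]{Bi}. The same estimate excludes fixed discontinuities of the limit. This proves the first claim.

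Finally, \eqref{geo} describes the geometric law of $X^*(t)$, and $X^*$ has the branching property, so the limit is $X^*$. Since $\Pn(X_n(\delta)>1)\to\delta$, the convergence extends to $[0,\eta]$.
\end{proof}

The second lemma recovers the population size from the most recent common ancestor. The idea is to fix $k$ and let the horizon $n$ vary. Then \eqref{basic} becomes a differential equation for $h_k$ on a fine grid.

\paragraph{Lemma 2.} {\em Assume {\em(S)}, and let $U_n$ converge under $\Pn$ to $U$, where $\Theta(r):=\Pb(U>r)>0$ for all $r<1$. Put $b_k:=1/h_k^{-1}(1/2)$. Then for $0<t<1$
\begin{equation}\label{Phi}
b_k\,h_k^{-1}(t)\to\Phi(t):=\exp\int_{1/2}^t\frac{dr}{r\,\Theta(r)}\qquad\text{as }k\to\infty\ .
\end{equation}
If $b_k\to\infty$, then $Z_k/b_k$ converges under $\mathbb P_k$ to a variable $W$ in $(0,\infty)$ with $H=\Phi^{-1}$.}

\begin{proof}
For $n\ge k$ write $r_n:=p_n/p_k$, $q_n:=q_{k,n}=h_k^{-1}(r_n)$ and $A_n:=\Pn(G_n\ge k)$. The $r_n$ decrease from $1$ to $0$, and by (S) the mesh of this grid tends to $0$ as $k\to\infty$. By \eqref{basic}, $h_k'(q_n)=r_nA_n/q_n$. The concavity of $h_k$ therefore gives
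\begin{equation}\label{sandwich}
1-\frac{q_{n+1}}{q_n}\le\frac{r_n-r_{n+1}}{r_nA_n}\ ,\qquad
\frac{q_n}{q_{n+1}}-1\ge\frac{r_n-r_{n+1}}{r_{n+1}A_{n+1}}\ .
\end{equation}
Moreover $\Pn(U_n>r_n)\le A_n\le\Pn(U_n\ge r_n)$. Hence, for any $\eps>0$, all large $k$ and all $n\ge k$,
\begin{equation}\label{levy}
\Theta(r_n+\eps)-\eps\le A_n\le\Theta(r_n-\eps)+\eps\ .
\end{equation}

Restrict attention to those $n$ for which $r_n$ lies in a fixed compact subset of $(0,1)$. By \eqref{levy} these $A_n$ are bounded away from $0$ for large $k$. So the first inequality in \eqref{sandwich} shows that $q_{n+1}/q_n\to1$ uniformly as $k\to\infty$. Consequently, both left-hand sides in \eqref{sandwich} equal $(1+o(1))\log(q_n/q_{n+1})$.

Let $0<t<t'<1$ and sum over all $n$ with $r_n\in[t,t']$. The logarithms add up to $\log(h_k^{-1}(t')/h_k^{-1}(t))+o(1)$. After inserting \eqref{levy}, the right-hand sides are bounded by Riemann sums. Thus, for small $\eps$, all limit points of $\log(h_k^{-1}(t')/h_k^{-1}(t))$ lie between
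\[ \int_t^{t'}\frac{dr}{r(\Theta(r-\eps)+\eps)}\quad\text{and}\quad\int_t^{t'}\frac{dr}{r(\Theta(r+\eps)-\eps)}\ . \]
Since $\Theta$ has only countably many jumps, letting $\eps\to0$ yields \eqref{Phi}.

The function $\Phi$ is continuous and strictly increasing, and $\Phi(0+)=0$ because $\Theta\le1$. So $h_k(\lambda/b_k)\to\Phi^{-1}(\lambda)$ for $0<\lambda<\Phi(1-)$. If $b_k\to\infty$, every subsequential limit $W\in[0,\infty]$ of $Z_k/b_k$ satisfies $\Eb[e^{-\lambda W}]=1-\Phi^{-1}(\lambda)$ on this interval, which determines its law. Letting $\lambda\to0$ we see that $W<\infty$. Letting $\lambda\to\Phi(1-)$ we then see that $\Phi(1-)=\infty$ and $W>0$.
\end{proof}

The third lemma concerns a single row with square integrable $Y_k=\bar Y_k$ and $\rho_n>0$. Put
\[ u_k:=\frac2{\mu_k\rho_n}\ ,\qquad t_k:=\frac{\rho_k}{\rho_n}\ ,\qquad \sigma_k:=t_k-t_{k-1}=\frac{u_k^2}{2u_{k-1}}f_k''(1)\ ,\qquad \sigma:=\max_k\sigma_k\ . \]
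Note that $u_{k-1}=m_ku_k$ and $\sum_k\sigma_k=1$. Taylor's formula reads
\begin{equation}\label{taylor}
m_kv-g_k(v)=\frac{u_{k-1}}{u_k^2}\,v^2\big(\sigma_k-e_k(v)\big)\ ,\qquad 0<v\le1\ ,
\end{equation}
where
\[ e_k(v):=\frac{u_k^2}{u_{k-1}}\,\Eb\Big[Y_k(Y_k-1)\int_0^1(1-x)\big(1-(1-xv)^{Y_k-2}\big)\,dx\ ;\ Y_k\ge2\Big]\ . \]
The function $e_k$ is non-decreasing with values in $[0,\sigma_k]$. The increments $\Delta_j$ in the next proof are rescaled values of the shape functions used in \cite{Ke1}.

\paragraph{Lemma 3.} {\em Let $l\le n$ and $0<v\le1$. For $0\le k\le l$ put $v_k:=g_{k,l}(v)$ and $y_k:=u_k/v_k$. Then}
\[ 0\le y_k-y_l-\sum_{j=k+1}^l\big(\sigma_j-e_j(v_j)\big)\le5\sqrt\sigma\ . \]

\begin{proof}
By \eqref{taylor},
\begin{equation}\label{Delta}
\Delta_j:=y_{j-1}-y_j=u_{j-1}\Big(\frac1{g_j(v_j)}-\frac1{m_jv_j}\Big)=\frac{y_{j-1}}{y_j}\big(\sigma_j-e_j(v_j)\big)\ge0\ .
\end{equation}
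The second moment inequality for a binomial variable with parameters $Y_j$ and $v$ gives $g_j(v)\ge(m_jv)^2/(m_jv+f_j''(1)v^2)$. Hence $\Delta_j\le2\sigma_j$. It follows that
\[ R_j:=\Delta_j-\big(\sigma_j-e_j(v_j)\big)=\frac{\Delta_j}{y_j}\big(\sigma_j-e_j(v_j)\big) \]
satisfies $0\le R_j\le\min(\Delta_j,2\sigma_j^2/y_j)$. The indices with $y_j<\sqrt\sigma$ form a final block, over which the $\Delta_j$ add up to at most $\sqrt\sigma+2\sigma$. The other $R_j$ add up to at most $2\sqrt\sigma$. Since $\sigma\le1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem 2.]
Fix $t\in(0,1)$ and write $k=\kappa_n(t)$. For large $n$ we have $p_n/p_k\le t<p_n/p_{k+1}$. So (S) gives
\begin{equation}\label{kt}
k\to\infty\quad\text{and}\quad h_k(q_{k,n})=p_n/p_k\to t\ .
\end{equation}
The assumption $\Pn(Z_n\le j)\to0$ means that $h_n(u)\to1$ for each fixed $u>0$.

(i) $\Rightarrow$ (iii). Necessarily $b_n\to\infty$. By \eqref{kt} and \eqref{inv}, $b_kq_{k,n}\to H^{-1}(t)$. By \eqref{basic} and \eqref{inv},
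\[ 1-\En[(1-z)^{X_n(t)}]=\frac{h_k(zq_{k,n})}{h_k(q_{k,n})}\to\frac{H(zH^{-1}(t))}t\ . \]
The limit tends to $0$ with $z$, so $X_n(t)$ converges to the law on $\mathbb N$ given by \eqref{Ft}. Its weight at $1$ is $\lambda H'(\lambda)/H(\lambda)$ with $\lambda=H^{-1}(t)$, which is positive and continuous in $t$. Now apply Lemma 1.

(iii) $\Rightarrow$ (ii). We have $\Pn(G_n\ge k)=\Pn(X_n(t)=1)\to a(t):=\Pb(X(t)=1)$. By \eqref{kt}, for $t'<t$ and large $n$,
\[ \{U_n>t\}\subset\{G_n\ge k\}\subset\{U_n>t'\}\ . \]
Hence $U_n$ converges to some $U$ with $\Pb(U>t)=a(t)$ at all continuity points of $a$. Together with the previous step, this gives \eqref{UW}.

It remains to show that $a(t)>0$. By \eqref{kt}, $q_{k,n}\to0$. Along a subsequence, $q_{k,n}Z_k$ converges under $\mathbb P_k$ to some $V\in[0,\infty]$. Then \eqref{basic} yields
\[ 1-\Eb[(1-z)^{X(t)}]=\frac1t\big(1-\Eb[e^{-zV}]\big)\ ,\qquad0<z\le1\ . \]
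Letting $z\to0$ shows that $V<\infty$, and $z=1$ shows that $\Pb(V>0)>0$. Thus $a(t)=\Eb[Ve^{-V}]/t>0$.

(ii) $\Rightarrow$ (i). The numbers $b_k$ of Lemma 2 tend to infinity, since $h_k(u)\to1$ for every $u>0$. So Lemma 2 gives (i), and it also shows that the law of $U$ determines that of $W$ up to scale.

We come to the possible limit laws, and first argue in the manner of Lamperti \cite{Lam}. Assume (i), let $s>0$ and $k=\kappa_n(e^{-s})$. Then
\[ h_k\big(g_{k,n}(\lambda/b_n)\big)=\frac{p_n}{p_k}\,h_n(\lambda/b_n)\to e^{-s}H(\lambda)\ . \]
By \eqref{inv}, $b_kg_{k,n}(\lambda/b_n)\to V_s(\lambda):=H^{-1}(e^{-s}H(\lambda))$. Therefore, for $x>0$,
\[ \Eb\big[(1-\lambda/b_n)^{Z_n}\mid Z_k=\lfloor xb_k\rfloor\big]=\big(1-g_{k,n}(\lambda/b_n)\big)^{\lfloor xb_k\rfloor}\to e^{-xV_s(\lambda)}\ . \]
Since $V_s(0+)=0$, the limit is the Laplace transform of a probability measure on $[0,\infty)$. Also $V_{s+s'}=V_s\circ V_{s'}$, and $V_s(\lambda)$ is continuous in $s$. So these measures are the transition probabilities of a continuous-state branching process, and \eqref{qsd} holds with $\gamma=1$.

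Conversely, assume \eqref{qsd}. Put $\lambda_k:=H^{-1}(\frac k{k+1})$ and
\[ g_1(u):=H(\lambda_1u)\ ,\qquad g_k(u):=\frac1{\lambda_{k-1}}H^{-1}\Big(\frac{k-1}kH(\lambda_ku)\Big)\ ,\quad k\ge2\ . \]
By \eqref{qsd}, $g_k(u)=V_s(\lambda_ku)/\lambda_{k-1}$ for $k\ge2$ and a suitable $s=s_k$. As $V_s$ is the Laplace exponent of an infinitely divisible law on $[0,\infty)$, its derivative is completely monotone, and so is $H'$. Moreover $g_k(0)=0$ and $0<g_k(1)\le1$. Hence $f_k(s):=1-g_k(1-s)$ is a probability generating function with $f_k[0]<1$. By induction, $g_{0,n}(u)=H(\lambda_nu)/n$. Thus $p_n=1/(n+1)$ and $h_n(\lambda/\lambda_n)\to H(\lambda)$, where $\lambda_n\to\infty$. This BPVE has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem 1.]
(i) $\Rightarrow$ (iii). Since $b_n\to\infty$, Theorem 2 applies with $H(\lambda)=\lambda/(1+\lambda)$. Then \eqref{Ft} becomes \eqref{geo}, and Lemma 1 gives (R).

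(iii) $\Rightarrow$ (ii). We have $\Pn(G_n\ge\kappa_n(t))\to1-t$. So for $0<t<t'<1$ and large $n$ we have $\kappa_n(t)<\kappa_n(t')<n$, and $k=\kappa_n(t')$ satisfies $t<p_n/p_k\le t'$. It follows that $p_n\le t'$ and $p_n/p_{n-1}>t$. As $t,t'$ are arbitrary, (S) holds. Now \eqref{kt} and the inclusions in the step (iii) $\Rightarrow$ (ii) above yield $\Pn(U_n>t)\to1-t$.

(ii) $\Rightarrow$ (i). All values of $U_n$ lie in $[p_n,p_n/p_{n-1}]\cup\{1\}$, so a uniform limit forces (S). Lemma 2 applies with $\Phi(t)=t/(1-t)$. Since $b_k\ge b_kh_k^{-1}(t)$ for all $t<1$, we have $b_k\to\infty$. Hence (Y) holds.
\end{proof}

\begin{proof}[Proof of Theorem 3.]
{\em Reduction to the truncated process.} Take an admissible truncation. Keep only the first $c_k$ children of each individual of generation $k-1$, together with what remains of their progeny. This gives a BPVE with offspring variables $\bar Y_k$. Its tree agrees with the original one up to generation $n$, except on an event of probability at most $\sum_k\mu_{k-1}\Pb(Y_k>c_k)=o(1/\rho_n)$. By the second moment inequality, it survives with probability at least $(\rho_n+1/\mu_n)^{-1}\sim1/\rho_n$. So the two survival probabilities are asymptotically equivalent, and the total variation distance between the two conditioned trees tends to $0$. Whenever an admissible truncation is given, we may therefore assume $Y_k=\bar Y_k$.

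(ii) $\Rightarrow$ (i). Write $q_k:=q_{k,n}$ and $E_n:=\sum_ke_k(q_k)$. Lemma 3 with $l=n$ and $v=1$, together with \eqref{adm}, gives
\begin{equation}\label{kolm}
\frac2{\rho_np_n}=\frac{u_0}{q_0}=1-E_n+o(1)\ .
\end{equation}
Thus (ii) means that $E_n\to0$. If $v\le q_l$, then $g_{j,l}(v)\le q_j$ for $j\le l$. As the $e_j$ are monotone, Lemma 3 yields
\begin{equation}\label{ricc}
\frac{u_k}{g_{k,l}(v)}=\frac{u_l}v+t_l-t_k+o(1)\ ,
\end{equation}
uniformly in $k\le l\le n$ and $0<v\le q_l$. We use this formula three times.

With $k=0$, $l=n$ and $v=\lambda u_n$, we get $h_n(\lambda u_n)\to\lambda/(1+\lambda)$. This is (Y) with $b_n=1/u_n=\mu_n\rho_n/2$. With $l=n$ and $v=1$, we get $u_k/q_k=1-t_k+o(1)$. Finally let $l=k_n(t)$ as in \eqref{norm}, so that $t_l\to t$. With $k=0$ and $v=zq_l$, we get
\[ \frac{g_{0,l}(zq_l)}{p_n}\to\Big(\frac{1-t}z+t\Big)^{-1}=\frac z{1-t+tz}\ . \]
By \eqref{basic} and Lemma 1, (R) holds. In particular $\Pn(G_n<k_n(t))\to t$ for all $t\in(0,1)$. Since $t_{k_n(t)}\to t$, monotonicity in $k$ gives \eqref{zub}.

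(i) $\Rightarrow$ (ii). Mark each individual of generation $n$ independently with probability $1/b_n$. An individual of generation $k$ has a marked descendant with probability $v_k:=g_{k,n}(1/b_n)$. Let $S_k$ be the number of such individuals, and let $\mathbb Q_n:=\Pb(\,\cdot\mid S_n>0)$. Under $\mathbb Q_n$, $(S_k)$ is a BPVE whose offspring variables $\xi_k$ satisfy
\[ \Pb(\xi_k=j)=\Pb(B_k=j)/v_{k-1}\ ,\qquad j\ge1\ , \]
where $B_k$ is binomial with parameters $Y_k$ and $v_k$. Put
\[ a_k:=\mathbb Q_n(S_k=1)=\prod_{j\le k}(1-\pi_j)\ ,\qquad \pi_k:=\Pb(\xi_k\ge2)\ . \]

{\em Step 1: branchings are binary and spread out.} By (Y), $v_0/p_n=h_n(1/b_n)\to1/2$ and $h_n(z/b_n)/h_n(1/b_n)\to2z/(1+z)$. The latter means that $\mathbb Q_n(S_n=j)\to2^{-j}$ for $j\ge1$.

Let $k=k_n(t)$ with $0<t<1$. By (R) and \eqref{basic}, the concave functions $J_n(z):=g_{0,k}(zq_{k,n})/p_n$ converge to $J(z):=z/(1-t+tz)$. Their derivatives therefore converge locally uniformly on $(0,1)$. The numbers $z_n:=v_k/q_{k,n}$ satisfy $J_n(z_n)=v_0/p_n\to1/2$, so $z_n\to(1-t)/(2-t)$. Hence
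\[ a_k=\frac{v_k\,g_{0,k}'(v_k)}{v_0}=\frac{z_nJ_n'(z_n)}{J_n(z_n)}\to1-\frac t2\ . \]
Since $t$ is arbitrary and $a_n\to1/2$, the mesh of the grid $1=a_0\ge\cdots\ge a_n$ tends to $0$. In particular $\max_k\pi_k\to0$, and
\[ \sum_{k=1}^n\frac{a_{k-1}}{a_k^2}\,\pi_k=\sum_{k=1}^n\frac{a_{k-1}-a_k}{a_k^2}\to\int_{1/2}^1\frac{da}{a^2}=1\ . \]
On the other hand, decomposing $\{S_n=2\}$ according to the generation of the only branching gives
\[ \sum_{k=1}^n\frac{a_{k-1}}{a_k^2}\,\Pb(\xi_k=2)=\frac{\mathbb Q_n(S_n=2)}{a_n^2}\to1\ . \]
Subtracting, and using $a_{k-1}/a_k^2\ge1$, we obtain $\sum_k\Pb(\xi_k\ge3)\to0$.

{\em Step 2: the truncation.} Choose $c_k:=2+\lceil1/v_k\rceil$, and write $(y)_j:=y(y-1)\cdots(y-j+1)$. Put
\[ \alpha_k:=\frac{v_k^2\,\Eb[(\bar Y_k)_2]}{2v_{k-1}}\ ,\qquad\beta_k:=\frac{v_k^3\,\Eb[(\bar Y_k)_3]}{v_{k-1}}\ . \]
For $3\le y\le c_k$, a binomial variable with parameters $y$ and $v_k$ is at least $3$ with probability
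\[ \frac{(y)_3}2\int_0^{v_k}x^2(1-x)^{y-3}\,dx\ge\frac{(y)_3\,v_k^3}{96}\ , \]
because $(1-x)^{y-3}\ge1/2$ for $x\le v_k/2$. Hence $\beta_k\le96\,\Pb(\xi_k\ge3)$, and $\sum_k\beta_k\to0$. Since $v_k^3(c_k)_3\ge1$, we also have
\begin{equation}\label{tail}
\Pb(Y_k>c_k)\le v_{k-1}\beta_k\ .
\end{equation}

Let $\bar B_k$ be binomial with parameters $\bar Y_k$ and $v_k$, coupled so that $\bar B_k=B_k$ unless $Y_k>c_k$. Bonferroni's inequalities give, with absolute constants,
\[ \Pb(\bar B_k\ge1)=\Eb[\bar B_k]-\tfrac12\Eb[(\bar B_k)_2]+O(\Eb[(\bar B_k)_3])\ ,\quad
\Pb(\bar B_k\ge2)=\tfrac12\Eb[(\bar B_k)_2]+O(\Eb[(\bar B_k)_3])\ . \]
Dividing by $v_{k-1}=\Pb(B_k\ge1)$ and using \eqref{tail}, we find
\[ \alpha_k=\pi_k+O(\beta_k)\ ,\qquad \frac{m_kv_k}{v_{k-1}}=1+\pi_k+O(\beta_k)\ . \]
Now $\sum_k\pi_k\le-\log a_n$ is bounded, so $\sum_k\pi_k^2\to0$. Taking products, we get
\begin{equation}\label{muv}
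\frac{\mu_kv_k}{v_0}=\frac{1+o(1)}{a_k}
\end{equation}
uniformly in $k$. Consequently, again uniformly,
\[ v_0(\rho_k-\rho_{k-1})=2\alpha_k\,\frac{v_0\,\mu_{k-1}v_{k-1}}{(\mu_kv_k)^2}=(2+o(1))(a_{k-1}-a_k)+O(\beta_k)\ . \]
Summation gives $v_0\rho_n\to1$, so that $p_n\sim2v_0\sim2/\rho_n$. The last display also gives the second condition in \eqref{adm}. By \eqref{muv}, $\mu_n\rho_n\sim2/v_n=2b_n\to\infty$. By \eqref{tail} and \eqref{muv}, $\rho_n\mu_{k-1}\Pb(Y_k>c_k)=O(\beta_k)$. Thus the truncation is admissible.
\end{proof}

\begin{proof}[Proof of Theorem 4.]
As before we may assume $Y_k=\bar Y_k$ in (a) and (b). Let $q_k:=q_{k,n}$ and $y_k:=u_k/q_k$. By \eqref{Delta}, $y_k$ is non-increasing in $k$, and $y_0=2/(\rho_np_n)$.

(a) Here $y_0\to1$, so for large $n$ we have $q_k\ge u_k/2$ for all $k$. If $Y_k>2+\eps\mu_k\rho_n$, then $(Y_k-2)q_k\ge\eps$. The definition of $e_k$ gives
\[ E_n\ge2L_n(d)\int_0^1(1-x)(1-e^{-\eps x})\,dx\ , \]
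and $E_n\to0$ by \eqref{kolm}.

(b) Let $B$ be binomial with parameters $j\ge2$ and $v$. By the Cauchy-Schwarz inequality,
\[ jv-1+(1-v)^j=\Eb[(B-1)^+]\ge\frac{\Eb[B(B-1)]^2}{\Eb[B^2(B-1)]}=\frac{j(j-1)v^2}{2+(j-2)v}\ . \]
Put $\sigma_k':=\frac{u_k^2}{2u_{k-1}}\Eb[Y_k(Y_k-1);Y_k\le2+d_k]$, so that $\sum_k\sigma_k'=1-L_n(d)$. Averaging the last inequality over $j=Y_k$ and comparing with \eqref{taylor}, we obtain
\[ \sigma_k-e_k(v)\ge\frac{\sigma_k'}{1+d_kv/2}\ . \]
Take $v=q_k$. With \eqref{Delta} and $q_ky_k=u_k$, this becomes
\[ \sigma_k'\le\Delta_k\,\frac{y_k}{y_{k-1}}\Big(1+\frac{d_kq_k}2\Big)\le\Delta_k\Big(1+\frac{d_ku_k}{2y_{k-1}}\Big)\ . \]
Since $q_k,q_{k-1}\le1$, we have $y_{k-1}\ge y_k\ge u_k$ and $y_{k-1}\ge u_{k-1}=m_ku_k$. Also $2/u_k=\mu_k\rho_n$. Therefore
\[ \frac{4y_{k-1}}{u_k}\ge1+m_k+y_{k-1}\mu_k\rho_n\ . \]
Let $\omega(y)$ be the integrand in $I_n(d)$, a non-increasing function. We have shown that $\sigma_k'\le\Delta_k(1+2\omega(y_{k-1}))$. Summing over $k$ gives
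\[ 1-L_n(d)\le y_0+2\int_{y_n}^{y_0}\omega(y)\,dy\ ,\qquad y_n=\frac2{\mu_n\rho_n}\ . \]
If $y_0\le1$, the integral is at most $I_n(d)$. So in any case $y_0\ge1-L_n(d)-2I_n(d)$, and the assumption yields $\liminf y_0\ge1$. By \eqref{kolm}, $\limsup y_0\le1$. Hence $p_n\sim2/\rho_n$. For the levels in \eqref{loglind} we have $\omega(y)\le\eps/(y\log(\mu_n\rho_n))$, so $I_n(d)\le\eps$. This proves the last claim in (b).

(c) Let $\theta:=(\log n)/(2n)$, and let all generations of row $n$ have the offspring distribution
\[ f[0]=\theta\ ,\qquad f[1]=1-\theta-\theta/n\ ,\qquad f[n+1]=\theta/n\ . \]
Its mean is $1$ and $f''(1)=(n+1)\theta$. So $\mu_k=1$, $\rho_k/\rho_n=k/n$ and $\rho_n\sim\frac12n\log n$, and $c_k=\infty$ is admissible. Since $3\rho_n/\log\rho_n\sim\frac32n$, the fraction in \eqref{loglind} with $\eps=3$ vanishes for large $n$.

The event $Z_1=\cdots=Z_n=1$ has probability $f[1]^n\sim n^{-1/2}$. Any other way of surviving requires a family of size $n+1$. The expected number of such families up to generation $n$ is $nf[n+1]=\theta=o(n^{-1/2})$. Hence $p_n\sim n^{-1/2}$, so that $\rho_np_n\to\infty$ and $\Pn(Z_n=1)\to1$.
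\end{proof}

\end{document}
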